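\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,tikz-cd,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\newtheorem{paragr}[theorem]{}

\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Grpd}{\mathbf{Grpd}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\op}{\mathrm{op}}
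\newcommand{\id}{\mathrm{id}}
\newcommand{\psh}[1]{\widehat{#1}}
\newcommand{\pgrpd}[1]{\Grpd(\widehat{#1})}
\newcommand{\pcat}[1]{\Cat(\widehat{#1})}
\newcommand{\gr}[1]{{\textstyle\int_{#1}}}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{When do presheaves of groupoids model homotopy types?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the small categories $\sA$ over which presheaves of groupoids,
with the weak equivalences given by the Grothendieck construction, model
homotopy types. This happens \emph{if and only if} $\sA$ is contractible and
not cofiltered. Guetta had shown that it happens for weak test categories.

We then complete the comparison of Grothendieck's notions with their groupoidal
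analogues: (1) every pseudo-test category is a groupoidal pseudo-test category,
(2) a groupoidal weak test category need not be a weak test category, nor even
a pseudo-test category, (3) a pseudo-test category need not be a weak test
category, nor even a groupoidal weak test category.

We also prove a version of the main theorem for homotopy types over an
arbitrary small category.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The theory of test categories was initiated by Grothendieck in \emph{Pursuing
Stacks} \cite{Gro} and developed by Maltsiniotis \cite{Mal} and Cisinski
\cite{Cis06}. It studies the functor
\[
  i_\sA\colon\psh{\sA}\to\Cat
\]
which takes a presheaf of sets over a small category $\sA$ to its category of
elements. The weak equivalences of $\Cat$ are the functors inducing a homotopy
equivalence of classifying spaces, so that $\Ho(\Cat)$ is the category of
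homotopy types. The weak equivalences of $\psh\sA$ are their preimages under
$i_\sA$. One calls $\sA$ a \emph{pseudo-test category} when $i_\sA$ induces an
equivalence of homotopy categories. It is a \emph{weak test category} when the
right adjoint of $i_\sA$ provides the inverse equivalence, and a \emph{test
category} when $\sA$ and all its slices are weak test categories.

Crans \cite{Cra} and Joyal and Tierney \cite{JT} showed that simplicial objects
in groupoids also model homotopy types. Guetta \cite{Gue} placed this fact in
Grothendieck's framework by replacing $i_\sA$ with the Grothendieck
construction
\[
  I_\sA\colon\pgrpd{\sA}\to\Cat
\]
on presheaves of groupoids. Each of the three notions above then has a
\emph{groupoidal} version. His main theorem states that groupoidal test
categories are the same as test categories, and that weak test categories are
groupoidal weak test. In particular, $\pgrpd\sA$ models homotopy types whenever
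$\sA$ is a weak test category.

Our main result replaces this sufficient condition by a necessary and
sufficient one, which turns out to be much weaker.

\begin{theoremintro}\label{thmA}
For a small category $\sA$, the following conditions are equivalent:
\begin{enumerate}[label={\upshape(\alph*)}]
\item $\sA$ is a groupoidal pseudo-test category,
\item $I_\sA\colon\pgrpd\sA\to\Cat$ has a homotopy inverse, and hence induces
  an equivalence of $(\infty,1)$-categories,
\item $\sA$ has a contractible classifying space and is not cofiltered.
\end{enumerate}
\end{theoremintro}

Cofiltered categories have to be excluded because a filtered homotopy colimit
of groupoids is a groupoid. The theorem says that, for a contractible category,
there is no other obstruction. For instance, all homotopy types, together with
their mapping spaces, are modelled by each of the following categories:
\begin{itemize}[label=-]
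\item spans of groupoids $X_1\leftarrow X_0\to X_2$,
\item simplicial groupoids truncated in any fixed degree $n\geq1$, in
  particular reflexive graphs of groupoids,
\item presheaves of groupoids over a finite contractible poset which has no
  least element.
\end{itemize}
A version for an arbitrary basic localizer is given in
Theorem~\ref{thm:main}, and a version for non-contractible $\sA$ in
Theorem~\ref{thm:relative}.

Several implications are left open in \cite[\S7]{Gue}. Guetta proves that a
groupoidal weak test category is weak test if it has no non-trivial
isomorphisms, and asks whether this hypothesis is needed. He also asks whether
pseudo-test categories are groupoidal pseudo-test, and whether the converse
holds; he disproves the converse only for the localizer of $1$-types. Finally,
\cite[\S2]{Gue} records as open the question, internal to Grothendieck's
theory, whether every pseudo-test category is weak test. We answer all four
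questions.

\begin{theoremintro}\label{thmB}\leavevmode
\begin{enumerate}[label={\upshape(\roman*)}]
\item Every pseudo-test category is a groupoidal pseudo-test category.
\item If none of the projections $\sA/a\to\sA$ has a non-trivial natural
  automorphism, then $\sA$ is groupoidal weak test if and only if it is weak
  test.
\item There is a groupoidal weak test category which is not pseudo-test.
\item There is a pseudo-test category which is not groupoidal weak test.
\end{enumerate}
Assertions {\upshape(i)} and {\upshape(ii)} hold for every basic localizer.
\end{theoremintro}

The categories in (iii) and (iv) are in particular not weak test. Thus the
implications
\[
\begin{tikzcd}
  \text{weak test}\ar[r,Rightarrow]\ar[d,Rightarrow]
    &\text{groupoidal weak test}\ar[d,Rightarrow]\\
  \text{pseudo-test}\ar[r,Rightarrow]&\text{groupoidal pseudo-test}
\end{tikzcd}
\]
and their composite are the only ones that hold between these four notions.

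Let us describe the proof of Theorem~\ref{thmA} and what it borrows. In this
generality the right adjoint of $I_\sA$ is of no use. We start instead from the
theorem of Kan and Thurston \cite{KT}, by which every space is obtained from a
groupoid by coning off acyclic groups. The functorial form that we need is an
adaptation of Maunder's construction \cite{Mau}. The problem is then to perform
these cones \emph{inside} $\pgrpd\sA$. Our main new step is to do so with
presheaves of graph products, as soon as $\sA$ is not cofiltered.

Two earlier results are close in spirit. Baumslag, Dyer and Heller \cite{BDH}
describe pointed connected homotopy types in terms of groups equipped with a
perfect normal subgroup. Leary \cite{Lea} realizes every homotopy type as the
quotient of a $1$-type by an involution. He uses that the symmetric square of
an acyclic complex is contractible, and the mechanism of our
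Lemma~\ref{lem:Z} is the same: a perfect group which is forced to commute with
itself is trivial. Note that realizing every homotopy type is a weaker property
than modelling homotopy types; compare \cite{Car} for presheaves of sets over
monoids.

We do not construct model structures on $\pgrpd\sA$, and we do not characterize
pseudo-test categories in the original, set-valued, sense.

\medskip\noindent\textbf{Organization of the paper.}
Section~1 fixes the terminology and lists the results that we quote.
Section~2 contains the Kan--Thurston construction. In Section~3 we introduce
cones and use them to replace presheaves of categories by presheaves of
groupoids. In Section~4 we construct cones and prove Theorem~\ref{thmA}.
Section~5 proves Theorem~\ref{thmB}, and Section~6 treats non-contractible
categories.

\section{Preliminaries}

\begin{paragr}
We write $e$ for the terminal category and $BG$ for a group $G$ regarded as a
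category with one object. Topological terms applied to a small category $\sC$
refer to its classifying space $|\sC|$. Thus $\sC$ is \emph{acyclic} if it has
the integral homology of a point, and is a \emph{$1$-type} if its homotopy
groups vanish in degrees $\geq2$ at all base points. The latter means that the
functor $\sC\to\Pi_1\sC$ to the fundamental groupoid is a homotopy equivalence.
A functor is \emph{$\pi_1$-injective} (resp.\ \emph{$\pi_1$-surjective}) if it
induces an injection (resp.\ a surjection) of fundamental groups at every base
point. A group $G$ is acyclic if $BG$ is; it is then perfect.

A category is \emph{cofiltered} if it is non-empty, any two objects receive
morphisms from a common object, and for any parallel morphisms $u,v$ there is
an $f$ with $uf=vf$. A cofiltered category is contractible and its slices are
cofiltered.

A \emph{sieve} is a full subcategory containing the source of every morphism
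whose target it contains. If a category is the union of two sieves, then its
nerve is the union of their nerves. Its classifying space is therefore their
homotopy pushout over their intersection.
\end{paragr}

\begin{paragr}
For the notion of \emph{basic localizer} $\cW$ of $\Cat$, see \cite{Mal} or
\cite[\S2]{Gue}. The main example is the class $\cW_\infty$ of homotopy
equivalences, which is the one used in the introduction. A category $\sC$ is
\emph{aspherical} if $\sC\to e$ belongs to $\cW$. We use this word only in this
sense, so that for $\cW_\infty$ it means contractible. By the axioms, $\cW$ has
the 2-out-of-3 property and a retract of an aspherical category is aspherical.
We also use the following facts.
\begin{enumerate}[label=(L\arabic*)]
\item $\cW$ contains $\cW_\infty$ \cite{Cis04}.
\item The Grothendieck construction sends natural transformations which are
  pointwise in $\cW$ to elements of $\cW$ \cite[Proposition 2.3.1]{Mal}.
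\item A functor which becomes invertible in $\Ho(\Cat)=\Cat[\cW^{-1}]$ belongs
  to $\cW$ \cite[Proposition 4.2.4]{Cis06}.
\item Either every element of $\cW$ induces a bijection on $\pi_0$, or every
  non-empty category is aspherical \cite[\S9.3]{Cis06}.
\end{enumerate}
\end{paragr}

\emph{Unless otherwise stated, $\cW$ is an arbitrary basic localizer.}

\begin{paragr}
Let $\psh\sA\subset\pgrpd\sA\subset\pcat\sA$ be the categories of functors from
$\sA^{\op}$ to $\Set$, $\Grpd$ and $\Cat$, with strict natural transformations.
We write $f^*$ for the action of a morphism $f$ of $\sA$ on a presheaf, $\ast$
for the terminal presheaf, and we identify objects of $\sA$ with representable
presheaves. The Grothendieck construction $\gr\sA Y$ has as objects the pairs
$(a,y)$ with $y\in Y(a)$, and as morphisms $(a,y)\to(a',y')$ the pairs
$(f\colon a\to a',\,k\colon y\to f^*y')$. It restricts to $I_\sA$ on
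$\pgrpd\sA$ and to $i_\sA$ on $\psh\sA$. A morphism of presheaves is a
\emph{weak equivalence} if its image under $\gr\sA$ is in $\cW$, and $Y$ is
\emph{aspherical} if $\gr\sA Y$ is. A morphism of $\Cat/\sA$ is a weak
equivalence if its underlying functor is in $\cW$.

Let $F$ be a functor preserving weak equivalences. A \emph{homotopy inverse} of
$F$ is a functor $F'$ in the opposite direction, preserving weak equivalences,
such that $FF'$ and $F'F$ are joined to the identity functors by zigzags of
natural weak equivalences. Functors admitting a homotopy inverse are stable
under composition and induce equivalences of homotopy categories.
\end{paragr}

\begin{paragr}\label{par:criteria}
The category $\sA$ is \emph{pseudo-test} (resp.\ \emph{groupoidal pseudo-test})
if it is aspherical and $i_\sA$ (resp.\ $I_\sA$) induces an equivalence of
homotopy categories. The first condition follows from the second by (L3), since
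a terminal object remains terminal in any localization and $I_\sA(\ast)=\sA$.

The right adjoints of $i_\sA$ and $I_\sA$ are denoted by $i_\sA^*$ and
$I_\sA^*$. Here $i_\sA^*(\sC)(a)$ is the set of functors $\sA/a\to\sC$, and
$I_\sA^*(\sC)(a)$ is the groupoid of these functors and their natural
isomorphisms. The category $\sA$ is \emph{weak test} (resp.\ \emph{groupoidal
weak test}) if and only if $i_\sA^*(\sC)$ (resp.\ $I_\sA^*(\sC)$) is aspherical
for every small category $\sC$ with a terminal object, and it is then
pseudo-test (resp.\ groupoidal pseudo-test); see \cite[\S2 and \S4]{Gue}.

Weak test categories are groupoidal weak test \cite[\S7]{Gue}. This applies to
the category $\Delta'$ of the ordinals $[n]=\{0<\dots<n\}$, $n\geq0$, and
increasing injections \cite[Proposition 1.7.25]{Mal}.
\end{paragr}

\begin{paragr}
By Thomason's theorem \cite{Tho}, the classifying space of a Grothendieck
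construction is naturally equivalent to the homotopy colimit of the classifying
spaces. We therefore define the \emph{homotopy pushout}
$\sC_1\amalg^h_{\sC_0}\sC_2$ of a span of categories as its Grothendieck
construction, the span being seen as a presheaf over
$\bullet\to\bullet\leftarrow\bullet$. By (L2), coproducts and homotopy pushouts
preserve weak equivalences. In particular, if $\sC_0\to\sC_2$ is in $\cW$, so is
$\sC_1\to\sC_1\amalg^h_{\sC_0}\sC_2$. Homotopy pushouts in $\pcat\sA$ are formed
pointwise, and $\gr\sA$ commutes with them and with coproducts.

We need three further classical results.
\begin{enumerate}[label=(T\arabic*)]
\item Every group embeds in an acyclic group \cite{KT,BDH}.
\item (Whitehead) If $\sC_1\leftarrow\sC_0\to\sC_2$ are $\pi_1$-injective
  functors between $1$-types, then their homotopy pushout is a $1$-type, and
  $\sC_1$ and $\sC_2$ map to it $\pi_1$-injectively
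  \cite[Theorem 1B.11]{Hat}.
\item A Grothendieck fibration or opfibration $\sC\to\sJ$ with acyclic fibres
  is $\pi_1$-surjective and induces an isomorphism in homology with
  coefficients in any local system on $\sJ$. The first assertion holds because
  the fibres are connected, and the second follows from the homology spectral
  sequence of a homotopy colimit \cite[XII.5.7]{BK}.
\end{enumerate}
\end{paragr}

The next two lemmas are standard.

\begin{lemma}\label{lem:theta}
The functor $\gr\sA\colon\pcat\sA\to\Cat/\sA$ has a homotopy inverse. If $\sA$
is aspherical, so has $\gr\sA\colon\pcat\sA\to\Cat$.
\end{lemma}
\begin{proof}
For $p\colon\sC\to\sA$, let $\Theta(\sC)$ be the presheaf whose value at $a$ is
the comma category of pairs $(c,f\colon a\to p(c))$. The functor
\[
  \sC\to\gr\sA\Theta(\sC),\qquad c\mapsto(p(c),c,\id),
\]
lies over $\sA$ and is right adjoint to the projection onto $\sC$. Hence it is
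a homotopy equivalence, and $\Theta$ preserves weak equivalences. For $Y$ in
$\pcat\sA$, the morphism of presheaves
\[
  \Theta(\gr\sA Y)\to Y,\qquad ((a',y),f)\mapsto f^*y,
\]
is at each $a$ right adjoint to $y\mapsto((a,y),\id)$. Hence it is a pointwise
homotopy equivalence. Both morphisms are natural, which proves the first
assertion.

If $\sA$ is aspherical, the projection $\sA\times\sC\to\sC$ is in $\cW$ by
(L2), and so is its section $(p,\id)$. Thus $\sC\mapsto\sA\times\sC$ is a
homotopy inverse of the forgetful functor $\Cat/\sA\to\Cat$.
\end{proof}

Given a functor $\sK\to\sA$, we write $\gr\sK Y$ for the Grothendieck
construction of the restriction of $Y$ to $\sK$, and $\sK/a$ for $\gr\sK a$.

\begin{lemma}\label{lem:slices}
Let $Y$ be an object of $\pcat\sA$.
\begin{enumerate}[label={\upshape(\alph*)}]
\item There is a zigzag of homotopy equivalences, natural in $\sK\to\sA$,
\[
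  |\gr\sK Y|\simeq\hocolim_{(a,y)\in\int_\sA Y}|\sK/a|.
\]
\item If all the $\sK/a$ are contractible, then $\gr\sK Y\to\gr\sA Y$ is a
  homotopy equivalence. If they are all acyclic, it is $\pi_1$-surjective and
  an isomorphism in integral homology.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\sC=\gr\sA Y$. By the previous proof, $\gr\sK\Theta(\sC)\to\gr\sK Y$ is a
homotopy equivalence. The projection $\gr\sK\Theta(\sC)\to\sC$ is the split
opfibration associated with $(a,y)\mapsto\sK/a$, so Thomason's theorem gives
(a). This projection is a homotopy equivalence for $\sK=\sA$. Hence (b) follows
from (a) and (T3).
\end{proof}

\section{A functorial Kan--Thurston construction}

\emph{This section adapts the inductive argument of Maunder \cite{Mau}. We need
a construction which is defined on all functors, and in which the acyclic
groups are carried injectively by all of them.}

\begin{paragr}
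Let $\sD$ be the poset of non-empty finite subsets of $\mathbb N$, ordered by
inclusion. Each $s\in\sD$ is itself totally ordered, hence a category. For a
small category $\sC$, let $P(\sC)$ be the poset of pairs
$(s,\sigma\colon s\to\sC)$, where $(t,\tau)\leq(s,\sigma)$ if $t\subseteq s$ and
$\tau=\sigma|_t$. The projection $P(\sC)\to\sD$ is a discrete fibration. The
construction is functorial in $\sC$, and there is a natural functor
\[
  P(\sC)\to\sC,\qquad(s,\sigma)\mapsto\sigma(\max s).
\]
\end{paragr}

\begin{lemma}\label{lem:P}
The functor $P(\sC)\to\sC$ is a homotopy equivalence.
\end{lemma}
\begin{proof}
Its slice over $c$ is isomorphic to $P(\sC/c)$. By Quillen's Theorem~A
\cite{Qui}, it is enough to show that $P(\sC)$ is contractible when $\sC$ has a
terminal object $z$. Let $P_m$ be the subposet where
$s\subseteq\{0,\dots,m-1\}$. For $(s,\sigma)$ in $P_m$, let $\sigma^+$ be the
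unique extension of $\sigma$ to $s\cup\{m\}$ with $\sigma^+(m)=z$. The
inequalities
\[
  (s,\sigma)\leq(s\cup\{m\},\sigma^+)\geq(\{m\},z)
\]
show that $P_m\to P(\sC)$ is null-homotopic. Since $P(\sC)$ is non-empty and is
the increasing union of the $P_m$, it is contractible.
\end{proof}

\begin{paragr}\label{par:E}
We construct acyclic groups $G_s$, for $s\in\sD$, and a category $\sE$ with the
same objects as $\sD$, such that
\[
  \Hom_\sE(t,s)=\begin{cases}G_s&\text{if }t\subseteq s,\\
  \varnothing&\text{otherwise.}\end{cases}
\]
We proceed by induction on the cardinality of $s$. Suppose that the full
subcategory $\sE_{<s}$ on the proper subsets of $s$ has been defined. The
groupoid $\Pi_1(\sE_{<s})$ has a faithful functor to a group, for instance to
the product of one vertex group from each component. By (T1) we can thus choose
an acyclic group $G_s$ and a $\pi_1$-injective functor
\[
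  \varphi_s\colon\sE_{<s}\to BG_s.
\]
For $g\colon t\to s$, define $g\circ k=g\,\varphi_s(k)$ if $k\colon t'\to t$ is
in $\sE_{<s}$, and $g'\circ g=g'g$ if $g'\colon s\to s$. This composition is
associative because $\varphi_s$ is a functor. It defines the category
$\sE_{\leq s}$, and completes the induction.

The functor $\varphi_s$ extends to $\sE_{\leq s}\to BG_s$ by sending
$g\colon t\to s$ to $g$. This extension is left adjoint to the inclusion of
$BG_s$ at the object $s$. Consequently $BG_s\to\sE_{\leq s}$ is a homotopy
equivalence and $\sE_{<s}\to\sE_{\leq s}$ is $\pi_1$-injective.

For $t\subseteq s\subseteq r$, composition with any morphism $t\to s$ is a
bijection $\Hom_\sE(s,r)\to\Hom_\sE(t,r)$. Hence $\sE\to\sD$ is an opfibration,
with fibres $BG_s$. For a small category $\sJ$ equipped with a functor
$\sJ\to\sD$, written $j\mapsto s(j)$, we put
\[
  T(\sJ)=\sJ\times_\sD\sE.
\]
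The projection $T(\sJ)\to\sJ$ is an opfibration with fibres $BG_{s(j)}$.
\end{paragr}

\begin{prop}\label{prop:KT}
If $\sJ\to\sD$ is a discrete fibration, then $T(\sJ)$ is a $1$-type and the
inclusion of each fibre $BG_{s(j)}\to T(\sJ)$ is $\pi_1$-injective.
\end{prop}
\begin{proof}
Here $\sJ$ is a poset, and each $\sJ_{\leq j}$ maps isomorphically onto the
finite poset $\sD_{\leq s(j)}$. We show that $T(\sJ)$ is a $1$-type and that
$T(\sJ')\to T(\sJ)$ is $\pi_1$-injective for every sieve $\sJ'$ of $\sJ$. The
case $\sJ'=\sJ_{\leq j}$ gives the assertion on fibres.

Since $\sJ$ is the filtered union of its finite sieves, we may assume that it
is finite and argue by induction on its cardinality. The empty case is trivial.
Let $\sJ'\neq\sJ$ be a sieve, choose a maximal element $j$ of $\sJ$ outside
$\sJ'$, and put $s=s(j)$ and $\sJ_0=\sJ\setminus\{j\}$. Then $T(\sJ)$ is the
union of the sieves $T(\sJ_0)$ and $T(\sJ_{\leq j})\cong\sE_{\leq s}$, whose
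intersection is $T(\sJ_{<j})\cong\sE_{<s}$. By induction and \ref{par:E}, these
three categories are $1$-types and both inclusions of the intersection are
$\pi_1$-injective. By (T2), $T(\sJ)$ is a $1$-type and $T(\sJ_0)\to T(\sJ)$ is
$\pi_1$-injective. Finally, $T(\sJ')\to T(\sJ_0)$ is $\pi_1$-injective by
induction.
\end{proof}

One recovers $\sJ$ from $T(\sJ)$ by coning off sufficiently many fibres.

\begin{prop}\label{prop:coning}
Let $\sJ\to\sD$ be any functor, and let $(j_\lambda)_{\lambda\in\Lambda}$ be a
family of objects of $\sJ$. Suppose that each object $j$ receives a morphism
$j_\lambda\to j$ with $s(j_\lambda)=s(j)$. Then the square
\[
\begin{tikzcd}
  \coprod_{\lambda\in\Lambda}BG_{s(j_\lambda)}\ar[r]\ar[d]&T(\sJ)\ar[d]\\
  \Lambda\ar[r]&\sJ
\end{tikzcd}
\]
induces a homotopy pushout square of spaces.
\end{prop}
\begin{proof}
Let $M$ be obtained from $|T(\sJ)|$ by attaching a cone on each
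$|BG_{s(j_\lambda)}|$. By (T3), both vertical arrows are isomorphisms in
homology with coefficients in any local system on $\sJ$. By Mayer--Vietoris,
so is $M\to|\sJ|$. It remains to see that this map is an equivalence on
fundamental groupoids.

By van Kampen's theorem, $\Pi_1M$ is equivalent to the quotient of
$\Pi_1T(\sJ)$ in which the fibres over the $j_\lambda$ are made trivial. If
$u\colon j_\lambda\to j$ satisfies $s(j_\lambda)=s(j)$, the morphism $(u,1)$ of
$T(\sJ)$ conjugates the fibre over $j_\lambda$ onto the fibre over $j$. Hence
all fibres are trivial in the quotient. Now $T(\sJ)\to\sJ$ is full and
bijective on objects, and two morphisms have the same image exactly when they
differ by an element of the fibre at their target. The quotient is therefore
$\Pi_1\sJ$.
\end{proof}

\section{From presheaves of categories to presheaves of groupoids}

\begin{defn}\label{def:cone}
Let $a$ be an object of a small category $\sA$ and let $G$ be a group. A
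\emph{cone on $G$ at $a$} consists of a morphism $p\colon Z\to U$ between
aspherical objects of $\pgrpd\sA$, an object $z$ of $Z(a)$ and a homomorphism
$\iota\colon G\to\Aut(z)$, such that:
\begin{enumerate}[label=(\alph*)]
\item $p\circ\iota$ is trivial,
\item $f^*\circ\iota\colon G\to\Aut(f^*z)$ is injective for every
  $f\colon x\to a$.
\end{enumerate}
We say that $\sA$ \emph{has enough cones} if every object receives a morphism
from an object at which all acyclic groups have a cone.
\end{defn}

By the Yoneda lemma, a cone determines a commutative square in $\pgrpd\sA$
\[
\begin{tikzcd}
  BG\times a\ar[r]\ar[d]&Z\ar[d,"p"]\\
  a\ar[r]&U
\end{tikzcd}
\]
whose top arrow is pointwise faithful. Until Section~6, only cones with
$U=\ast$ will be needed.

\begin{prop}\label{prop:replace}
If $\sA$ has enough cones, then the inclusion $\pgrpd\sA\to\pcat\sA$ has a
homotopy inverse.
\end{prop}
\begin{proof}
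Let $\sA_0$ be the set of objects at which all acyclic groups have a cone. For
$a\in\sA_0$ and $s\in\sD$, choose a cone $Z_{a,s}\to U_{a,s}$ on $G_s$ at $a$.

For $Y$ in $\pcat\sA$, define presheaves $PY$ and $TY$ by
\[
  PY(x)=P(Y(x)),\qquad TY(x)=T(P(Y(x))).
\]
Let $\Lambda$ be the set of triples $(a,s,\sigma)$ with $a\in\sA_0$ and
$(s,\sigma)\in PY(a)$. Such a triple defines a morphism $a\to PY$, and the
fibre of $TY(a)$ over $(s,\sigma)$ defines a morphism $BG_s\times a\to TY$. We
obtain a commutative diagram
\begin{equation}\label{eq:rows}
\begin{tikzcd}
  TY\ar[d]&\coprod_{\Lambda}BG_s\times a\ar[l]\ar[r]\ar[d]
    &\coprod_{\Lambda}Z_{a,s}\ar[d]\\
  PY&\coprod_{\Lambda}a\ar[l]\ar[r]&\coprod_{\Lambda}U_{a,s}.
\end{tikzcd}
\end{equation}
It is functorial in $Y$, since a morphism $Y\to Y'$ changes only the entry
$\sigma$ of a triple. Let $RY$ and $SY$ be the homotopy pushouts of the top and
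bottom rows. We get a natural zigzag
\begin{equation}\label{eq:zigzag}
  RY\longrightarrow SY\longleftarrow PY\longrightarrow Y.
\end{equation}

\emph{Step 1: $RY$ is pointwise a $1$-type. If $Y$ is in $\pgrpd\sA$, so are
$PY$ and $SY$.} Evaluate the top row of \eqref{eq:rows} at an object $x$. Its
left term is a $1$-type by Proposition~\ref{prop:KT}, and the other two are
groupoids. The middle term has one component $BG_s$ for each triple
$(a,s,\sigma)$ and each $f\colon x\to a$. The left arrow maps this component
isomorphically onto the fibre of $TY(x)$ over $(s,f^*\sigma)$, so it is
$\pi_1$-injective by Proposition~\ref{prop:KT}. The right arrow is
$\pi_1$-injective by Definition~\ref{def:cone}(b). Hence $RY(x)$ is a $1$-type
by (T2).

If $Y(x)$ is a groupoid, then $PY(x)$ is a $1$-type by Lemma~\ref{lem:P}. The
middle term of the bottom row is discrete, so (T2) also applies to $SY(x)$.

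\emph{Step 2: the morphisms in \eqref{eq:zigzag} are weak equivalences.} For
$PY\to Y$, this follows from Lemma~\ref{lem:P}. Each $a\to U_{a,s}$ is a
morphism between aspherical presheaves, hence a weak equivalence. Therefore
$PY\to SY$ is a weak equivalence.

Put $\sJ=\gr\sA PY$, with the functor $\sJ\to\sD$ given by
$(x,s,\sigma)\mapsto s$. Then $\gr\sA TY\cong T(\sJ)$. Consider the morphisms
of spans
\[
\begin{tikzcd}
  T(\sJ)&\coprod_\Lambda BG_s\times\sA/a\ar[l]\ar[r]
    &\coprod_\Lambda\gr\sA Z_{a,s}\\
  T(\sJ)\ar[u,equal]\ar[d,equal]
    &\coprod_\Lambda BG_s\ar[l]\ar[r]\ar[u]\ar[d,equal]
    &\coprod_\Lambda\gr\sA Z_{a,s}\ar[u,equal]\ar[d]\\
  T(\sJ)&\coprod_\Lambda BG_s\ar[l]\ar[r]&\Lambda,
\end{tikzcd}
\]
where the upward arrow is given by the terminal objects of the categories
$\sA/a$. All vertical arrows are in $\cW$, and the homotopy pushout of the
first row is $\gr\sA RY$. This diagram maps to the analogous one for
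$\gr\sA SY$, in which $T(\sJ)$, $BG_s$ and $Z_{a,s}$ are replaced by $\sJ$, $e$
and $U_{a,s}$. By 2-out-of-3, it is thus enough to show that
\[
  T(\sJ)\amalg^h_{\coprod BG_s}\Lambda\longrightarrow
  \sJ\amalg^h_\Lambda\Lambda
\]
is in $\cW$. Given an object $(x,s,\sigma)$ of $\sJ$, choose $f\colon a\to x$
with $a\in\sA_0$. We get a morphism $(a,s,f^*\sigma)\to(x,s,\sigma)$ whose
source is in $\Lambda$. So Proposition~\ref{prop:coning} applies, and the
displayed functor is a homotopy equivalence.

\emph{Step 3: conclusion.} Define $F\colon\pcat\sA\to\pgrpd\sA$ by
$FY(x)=\Pi_1(RY(x))$. By Step~1, $RY\to FY$ is a pointwise homotopy
equivalence. Together with \eqref{eq:zigzag}, it gives a natural zigzag of weak
equivalences between $FY$ and $Y$ in $\pcat\sA$. In particular, $F$ preserves
weak equivalences. If $Y$ is in $\pgrpd\sA$, all terms of \eqref{eq:zigzag} are
pointwise $1$-types. Applying $\Pi_1$ pointwise then gives a natural zigzag of
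weak equivalences between $FY$ and $Y$ inside $\pgrpd\sA$.
\end{proof}

\section{Groupoidal pseudo-test categories}

We first turn the failure of cofilteredness into a presheaf of sets.

\begin{defn}
Let $Q$ be an object of $\psh\sA$. Two elements $q,q'$ of $Q(x)$ are
\emph{disjoint} if $f^*q\neq f^*q'$ for every $f\colon y\to x$.
\end{defn}

Disjoint elements are distinct, and their restrictions are again disjoint.

\begin{lemma}\label{lem:Q}
Let $\sA$ be a non-empty connected category which is not cofiltered. There is
an object $Q$ of $\psh\sA$ such that:
\begin{enumerate}[label={\upshape(\alph*)}]
\item the category of elements of $Q$ is connected,
\item some $Q(x)$ contains two disjoint elements,
\item every object of $\sA$ receives a morphism from an object $a$ with
  $Q(a)\neq\varnothing$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose first that there are morphisms $u\colon b\to c$ and $v\colon b'\to c$
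which cannot be completed to a commutative square. Let $Q(x)$ be the quotient
of $\Hom(x,c)\amalg\{0\}$ in which all morphisms factoring through $u$ are
identified with $0$. Then (c) is clear, and $v$ and $0$ are disjoint in
$Q(b')$. The elements $0$ span a copy of the connected category $\sA$. Every
other element is a restriction of the class of $\id_c$, which restricts to $0$
along $u$. This gives (a).

Suppose now that all such pairs can be completed. Then receiving morphisms from
a common object is an equivalence relation on the objects of $\sA$. As $\sA$ is
connected, any two objects are equivalent. As $\sA$ is not cofiltered, there
must be morphisms $u,v\colon b\to c$ with $uf\neq vf$ for all $f$. The presheaf
represented by $c$ then has the three properties.
\end{proof}

\begin{paragr}
Let $G$ be a group and $\Gamma$ a graph without loops. The \emph{graph product}
$G[\Gamma]$ is the quotient of the free product of copies $G_q$ of $G$, one for
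each vertex $q$, by the relations $[G_q,G_{q'}]=1$ for $q$ adjacent to $q'$. It
is functorial for maps of vertices which preserve adjacency. If $\Gamma'$ is a
full subgraph, then $G[\Gamma']\to G[\Gamma]$ has a retraction, obtained by
killing the other copies of $G$. In particular, each $G_q$ embeds in
$G[\Gamma]$.
\end{paragr}

\begin{lemma}\label{lem:graph}
If $G$ is acyclic, so is $G[\Gamma]$.
\end{lemma}
\begin{proof}
Group homology commutes with filtered colimits, so we may assume that $\Gamma$
is finite and use induction on the number of vertices. Choose a vertex $q$. Let
$\Gamma'$ be the full subgraph on the other vertices and $L$ the full subgraph
on the neighbours of $q$. Then
\[
  G[\Gamma]=G[\Gamma']*_{G[L]}\bigl(G[L]\times G_q\bigr),
\]
and both maps out of $G[L]$ are injective. The K\"unneth formula and the
Mayer--Vietoris sequence give the result.
\end{proof}

\begin{paragr}
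For $Q$ in $\psh\sA$, let $\Gamma_Q(x)$ be the graph with vertex set $Q(x)$ in
which two elements are adjacent when they are disjoint. Restriction maps
preserve adjacency. For each group $G$, we thus have a presheaf of groupoids
\[
  Z_{G,Q}\colon x\mapsto B\bigl(G[\Gamma_Q(x)]\bigr).
\]
\end{paragr}

The following lemma is the key to Theorem~\ref{thmA}.

\begin{lemma}\label{lem:Z}
Suppose that $\sA$ is aspherical, that $G$ is acyclic, and that $Q$ satisfies
conditions {\upshape(a)} and {\upshape(b)} of Lemma~\ref{lem:Q}. Then
$Z=Z_{G,Q}$ is aspherical.
\end{lemma}
\begin{proof}
The fibration $\gr\sA Z\to\sA$ is a homology isomorphism by
Lemma~\ref{lem:graph} and (T3). Hence so is its section $f\mapsto(f,1)$, and
the category
\[
  M=\bigl(\gr\sA Z\bigr)\amalg^h_\sA e
\]
is acyclic.

The section is bijective on objects. By van Kampen's theorem, homomorphisms
$\pi_1(M)\to H$ therefore correspond to functors $\gr\sA Z\to BH$ which send
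every $(f,1)$ to the identity. Such a functor is a family of homomorphisms
$G[\Gamma_Q(x)]\to H$ compatible with restrictions. Equivalently, it is a
family of homomorphisms $\psi_q\colon G\to H$, indexed by the elements of $Q$,
such that $\psi_{f^*q}=\psi_q$ and such that the images of $\psi_q$ and
$\psi_{q'}$ commute when $q$ and $q'$ are disjoint. By (a), all the $\psi_q$ are
equal. By (b), their common image is abelian. Since $G$ is perfect, they are
trivial. Thus $\pi_1(M)=1$, and $M$ is contractible.

Finally, $\gr\sA Z\to M$ is in $\cW$ because $\sA\to e$ is.
\end{proof}

\begin{prop}\label{prop:cones}
An aspherical category which is not cofiltered has enough cones, and these can
be chosen with $U=\ast$.
\end{prop}
\begin{proof}
If every non-empty category is aspherical, the constant presheaf $BG$, mapping
to $\ast$, is a cone on $G$ at every object. Otherwise $\sA$ is non-empty and
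connected by (L4), and we choose $Q$ as in Lemma~\ref{lem:Q}. Let $G$ be
acyclic and let $q\in Q(a)$. By Lemma~\ref{lem:Z}, $Z_{G,Q}\to\ast$ is a
morphism between aspherical presheaves. Take for $\iota$ the inclusion of
$G_q$. Then $f^*\circ\iota$ is the inclusion of $G_{f^*q}$, which is injective.
So $G$ has a cone at $a$, and we conclude by Lemma~\ref{lem:Q}(c).
\end{proof}

\begin{theorem}\label{thm:main}
Let $\cW$ be a basic localizer and $\sA$ an aspherical small category.
\begin{enumerate}[label={\upshape(\alph*)}]
\item If $\sA$ is not cofiltered, then $I_\sA\colon\pgrpd\sA\to\Cat$ has a
  homotopy inverse. In particular, $\sA$ is groupoidal pseudo-test.
\item If $\sA$ is cofiltered, then it is groupoidal pseudo-test (resp.\
  pseudo-test) if and only if the terminal category $e$ is.
\end{enumerate}
\end{theorem}
\begin{proof}
For (a), combine Propositions~\ref{prop:cones} and~\ref{prop:replace} with
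Lemma~\ref{lem:theta}.

For (b), the category $\sA^{\op}$ is filtered. The nerve commutes with filtered
colimits, and filtered colimits of simplicial sets are homotopy colimits
\cite[XII.3.5]{BK}. Hence, for $X$ in $\pgrpd\sA$, the natural functor
$I_\sA(X)\to\colim X$ is a homotopy equivalence. It follows that
$\colim\colon\pgrpd\sA\to\Grpd$ preserves and reflects weak equivalences. Its
right adjoint, the constant presheaf functor, is fully faithful, and is
therefore a homotopy inverse. On homotopy categories, this identifies $I_\sA$
with the inclusion $I_e\colon\Grpd\to\Cat$. The same argument applies to
presheaves of sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Take $\cW=\cW_\infty$. The implication (c) $\Rightarrow$ (b) is
Theorem~\ref{thm:main}(a), and (b) $\Rightarrow$ (a) follows from
\ref{par:criteria}. The $2$-sphere is not a $1$-type, so $e$ is not groupoidal
pseudo-test. Theorem~\ref{thm:main}(b) then gives (a) $\Rightarrow$ (c).
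\end{proof}

\begin{ex}
A finite poset is cofiltered if and only if it has a least element. The full
subcategory $\Delta_{\leq n}$ of the simplex category has a terminal object,
and for $n\geq1$ it is not cofiltered, because of the two maps $[0]\to[1]$.
This justifies the examples of the introduction.

In particular, the poset $\bullet\to\bullet\leftarrow\bullet$ is groupoidal
pseudo-test for $\cW_\infty$. It is not pseudo-test, since the homotopy pushout
of a span of sets is a graph.
\end{ex}

\section{Pseudo-test categories vs.\ weak test categories}

We prove the four assertions of Theorem~\ref{thmB} in order.

\begin{theorem}
For every basic localizer, a pseudo-test category is groupoidal pseudo-test.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:main}, it is enough to treat the category $e$. Suppose that
$e$ is pseudo-test. We claim that $BG$ is aspherical for every group $G$. By
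(L4), we may assume that $\pi_0$ factors through $\Ho(\Cat)$. By hypothesis,
$BG$ is isomorphic in $\Ho(\Cat)$ to a set, and this set must then be a
singleton. So $BG$ is terminal in $\Ho(\Cat)$, and the claim follows from (L3).

Thus $BG\to e$ is a cone on $G$, and $e$ has enough cones. By
Proposition~\ref{prop:replace}, it is groupoidal pseudo-test.
\end{proof}

\begin{paragr}
The natural automorphisms of the projections $\sA/a\to\sA$ form the
\emph{isotropy group} of $\psh\sA$, in the sense of Funk, Hofstra and Steinberg
\cite{FHS}. We call $\sA$ \emph{anisotropic} if they are all trivial. A
category without non-trivial automorphisms is anisotropic, but the converse is
false. For instance, the category of non-empty finite sets and injections is
anisotropic, by naturality with respect to maps out of a singleton.
\end{paragr}

\begin{theorem}
For every basic localizer, an anisotropic category is groupoidal weak test if
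and only if it is weak test.
\end{theorem}
\begin{proof}
One implication is Guetta's theorem. For the other, let $\sA$ be anisotropic
and groupoidal weak test, let $\sC$ have a terminal object, and put
$X=i_\sA^*(\sC)$. We must show that $X$ is aspherical.

The presheaf $X$ is an injective object of $\psh\sA$. Indeed, $i_\sA$ sends a
monomorphism to the inclusion of a sieve, and a functor from a sieve to $\sC$
extends by sending all other objects to the terminal object.

Let $\sK$ be obtained by adding a new terminal object to $i_\sA(X)$. There is a
morphism $\eta\colon X\to I_\sA^*(\sK)$ which sends $x\in X(a)$ to the functor
\[
  \sA/a\to i_\sA(X)\subset\sK,\qquad(f\colon b\to a)\mapsto(b,f^*x).
\]
An isomorphism $\eta(x)\cong\eta(x')$ projects to an automorphism of
$\sA/a\to\sA$, which is the identity. Its component at $\id_a$ is then a
morphism $(a,x)\to(a,x')$ over $\id_a$, so $x=x'$. Hence the composite
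\[
  X\to I_\sA^*(\sK)\to\pi_0I_\sA^*(\sK),
\]
where $\pi_0$ is taken pointwise, is a monomorphism of $\psh\sA$. It has a
retraction because $X$ is injective. So $X$ is a retract of the aspherical
presheaf $I_\sA^*(\sK)$, and is aspherical.
\end{proof}

\emph{In the remainder of the paper, $\cW=\cW_\infty$.}

\begin{paragr}
By (T1), choose an acyclic group $G$ containing $\mathbb Z^2$. We enlarge
$\Delta'$ by letting $G$ act freely on the morphisms out of $[0]$, and by
adding an object $t$. Precisely, let $\sA_1$ have objects $[n]$, $n\geq0$, and
$t$, with
\begin{align*}
  \Hom([0],[n])&=\Hom_{\Delta'}([0],[n])\times G&&(n\geq0),\\
  \Hom([m],[n])&=\Hom_{\Delta'}([m],[n])&&(m\geq1),
\end{align*}
a unique morphism $[0]\to t$, the identity of $t$, and no other morphisms.
Composition is that of $\Delta'$, together with the rules
\[
  f\circ(v,g)=(fv,g),\qquad(v,g)\circ(\id,g')=(v,gg').
\]
We regard $\Delta'$ as a subcategory of $\sA_1$ via $v\mapsto(v,1)$. The full
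subcategory on $[0]$ is $BG$. The full subcategory on $[0]$ and $t$, which we
denote by $\sK$, is $BG$ with a terminal object added.
\end{paragr}

\begin{lemma}\label{lem:wedge}
For every $X$ in $\pgrpd{\sA_1}$, the following square is a homotopy pushout:
\[
\begin{tikzcd}
  X([0])\ar[r]\ar[d]&\gr\sK X\ar[d]\\
  \gr{\Delta'}X\ar[r]&\gr{\sA_1}X.
\end{tikzcd}
\]
\end{lemma}
\begin{proof}
The upper left corner is $\gr{e}X$, for the functor $e\to\sA_1$ with value
$[0]$. By Lemma~\ref{lem:slices}(a), and since homotopy colimits commute with
each other, we may assume that $X$ is representable. The lower right corner is
then contractible.

If $X=t$, the two categories on the left are points and $\sK/t$ is
contractible. If $X=[n]$, then $X([0])$ is the set $[n]\times G$. The category
$\gr{\Delta'}X$ is the disjoint union of the slice of $\Delta'$ over $[n]$ and
of the isolated objects $(v,g)$ with $g\neq1$. The category $\gr\sK X$ is the
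groupoid of the free action of $G$ on $[n]\times G$, so the inclusion of
$[n]\times\{1\}$ in it is an equivalence. The homotopy pushout is thus
equivalent to the slice of $\Delta'$ over $[n]$, which is contractible.
\end{proof}

\begin{theorem}
The category $\sA_1$ is groupoidal weak test, but not pseudo-test.
\end{theorem}
\begin{proof}
Let $\sC$ have a terminal object and put $X=I_{\sA_1}^*(\sC)$. The slice of
$\Delta'$ over $[n]$ is a full subcategory of $\sA_1/[n]$. Its inclusion is an
equivalence, since $(v,g)$ is isomorphic to $(v,1)$. Restriction therefore
gives a pointwise equivalence $X|_{\Delta'}\to I_{\Delta'}^*(\sC)$. As
$\Delta'$ is groupoidal weak test, $\gr{\Delta'}X$ is contractible. By
Lemma~\ref{lem:wedge}, $\gr{\sA_1}X$ is then equivalent to the homotopy cofibre
of
\[
  \alpha\colon X([0])\to\gr\sK X.
\]

Let $\sC^\simeq$ be the maximal subgroupoid of $\sC$. Constant functors define
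a morphism from the constant presheaf $\sC^\simeq$ to $X$. It is an equivalence
at $[0]$, because $\sA_1/[0]$ is a contractible groupoid. In the commutative
diagram
\[
\begin{tikzcd}
  \sC^\simeq\ar[r]\ar[d]&BG\times\sC^\simeq\ar[r]\ar[d]
    &\sK\times\sC^\simeq\ar[d,"\gamma"]\\
  X([0])\ar[r]&\gr{BG}X\ar[r,"\beta"]&\gr\sK X
\end{tikzcd}
\]
the first two vertical arrows are thus homotopy equivalences. The slices of
$BG\to\sK$ over $[0]$ and over $t$ are a contractible groupoid and $BG$, so
both are acyclic. By Lemma~\ref{lem:slices}(b), $\beta$ is a $\pi_1$-surjective
homology isomorphism. The top right arrow is a homology isomorphism since $G$
is acyclic. Hence $\gamma$ is a $\pi_1$-surjective homology isomorphism. The
composite of the top row is a homotopy equivalence, so $\alpha$ has the same
two properties. Its homotopy cofibre is therefore acyclic and simply connected,
hence contractible. This proves that $\sA_1$ is groupoidal weak test.

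Now let $X$ be a presheaf of \emph{sets} over $\sA_1$. Since $X([0])$ is
discrete, Lemma~\ref{lem:wedge} gives a natural decomposition of integral
homology
\[
  H_2(i_{\sA_1}(X))\cong H'(X)\oplus H''(X),
\]
where $H'(X)=H_2(\gr{\Delta'}X)$ and $H''(X)=H_2(\gr\sK X)$. A direct sum of two
maps is invertible only if both are. So $H'$ and $H''$ invert weak
equivalences, and the decomposition is one of functors on $\Ho(\psh{\sA_1})$.

Let $X'$ be the presheaf represented by $[3]$, with the element $\id_{[3]}$
removed. Then $\gr{\Delta'}X'$ is a $2$-sphere together with isolated points,
so $H'(X')=\mathbb Z$. Let $X''$ have value $\mathbb Z^2\backslash G$ at $[0]$
and be empty elsewhere. Then $\gr\sK X''\simeq B\mathbb Z^2$, so
$H''(X'')=\mathbb Z$.

Suppose that $\sA_1$ is pseudo-test, and let $Y$ be a presheaf with the
homotopy type of $K(\mathbb Z,2)$. For any $X$, every homomorphism
$H_2(i_{\sA_1}(X))\to\mathbb Z$ is induced by a map to $K(\mathbb Z,2)$, hence
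by a morphism $X\to Y$ of $\Ho(\psh{\sA_1})$. Taking $X=X'$ shows that
$H'(Y)\neq0$, and taking $X=X''$ shows that $H''(Y)\neq0$. This contradicts
$H'(Y)\oplus H''(Y)\cong\mathbb Z$.
\end{proof}

\begin{paragr}
Let $\sA_2$ be obtained from $\Delta'$ by adding an object $\omega$ and
morphisms
\[
  j\colon[0]\to\omega,\qquad r_1,r_2\colon\omega\to[0],
\]
subject to the relations
\[
  r_1j=r_2j=\id_{[0]},\qquad
  vr_1=vr_2\quad\text{for all }v\colon[0]\to[n]\text{ with }n\geq1.
\]
Then $\Delta'$ is a full subcategory of $\sA_2$. The other morphisms are $j$,
$r_1$, $r_2$, $\id_\omega$, $jr_1$, $jr_2$, and one morphism $vr_1=vr_2$ for
each $v$ as above, and they are pairwise distinct.

To see this, send $[n]$ to the set $[n]\times\{1,2\}$, $\omega$ to
$\{1,2,3\}$, $j$ to the inclusion, and $r_1,r_2$ to its two retractions. This
represents faithfully the category defined by the first relations alone. On
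that category, identifying $vr_1$ with $vr_2$ for $n\geq1$ is already a
congruence, because there is no morphism from such an $[n]$ to $[0]$ or to
$\omega$.
\end{paragr}

\begin{theorem}
The category $\sA_2$ is pseudo-test, but not groupoidal weak test. In
particular, it is not weak test.
\end{theorem}
\begin{proof}
The inclusion $u\colon\Delta'\to\sA_2$ has a right adjoint $\rho$, with
$\rho u=\id$, $\rho(\omega)=[0]$, and counit $j$ at $\omega$. So all slices of
$u$ have a terminal object. By Lemma~\ref{lem:slices}(b), the functor
\begin{equation}\label{eq:restrict}
  \gr{\Delta'}X\to\gr{\sA_2}X
\end{equation}
is a homotopy equivalence for every $X$ in $\pgrpd{\sA_2}$. In particular,
$u^*\colon\psh{\sA_2}\to\psh{\Delta'}$ preserves and reflects weak
equivalences. We have $u^*\rho^*=\id$, and the counit induces a natural
morphism $X\to\rho^*u^*X$ whose image under $u^*$ is the identity. Thus
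$\rho^*$ is a homotopy inverse of $u^*$. By \eqref{eq:restrict}, $i_{\sA_2}$ is
naturally weakly equivalent to $i_{\Delta'}u^*$. Since $\Delta'$ is
pseudo-test, so is $\sA_2$.

Now take $\sC=\sA_2/[0]$, which has a terminal object, and
$X=I^*_{\sA_2}(\sC)$. The objects of $X([0])$ are the functors
$p\colon\sC\to\sC$. Call $p$ \emph{separating} if $p(r_1)$ and $p(r_2)$ are not
isomorphic. This property is invariant under isomorphism of functors. Constant
functors are not separating. The identity functor is, because $\omega$ has no
non-trivial automorphism. If $v\colon[0]\to[n]$ with $n\geq1$ and
$p'\in X([n])$, then
\[
  (v^*p')(r_1)=p'(vr_1)=p'(vr_2)=(v^*p')(r_2),
\]
so $v^*p'$ is not separating. Hence the objects $([0],p)$ with $p$ separating
form a non-empty proper union of connected components of $\gr{\Delta'}X$. By
\eqref{eq:restrict}, $X$ is not aspherical, so $\sA_2$ is not groupoidal weak
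test.
\end{proof}

\section{Bonus result: homotopy types over a base}

When $\sA$ is not contractible, the appropriate target for $I_\sA$ is
$\Cat/\sA$. Theorem~\ref{thmA} then takes the following form. Recall that
$\cW=\cW_\infty$.

\begin{theorem}\label{thm:relative}
For any small category $\sA$, the following conditions are equivalent:
\begin{enumerate}[label={\upshape(\alph*)}]
\item $I_\sA\colon\pgrpd\sA\to\Cat/\sA$ has a homotopy inverse,
\item $I_\sA$ induces an equivalence $\Ho(\pgrpd\sA)\simeq\Ho(\Cat/\sA)$,
\item every connected component of $\sA$ contains an object $c$ such that
  $\sA/c$ is not cofiltered.
\end{enumerate}
\end{theorem}
\begin{proof}
We use twice the following observation. For $X$ in $\pgrpd\sA$, the projection
$I_\sA(X)\to\sA$ is a fibration in groupoids, so it induces equivalences of
categories $I_\sA(X)/(c,x)\to\sA/c$.

The implication (a) $\Rightarrow$ (b) is clear.

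For (b) $\Rightarrow$ (c), we recall why a category $\sB$ with cofiltered
slices is a $1$-type (compare \cite{DK}). A covering of $\sB$ has the same
slices as $\sB$, so we may assume that $\sB$ is connected and simply connected.
The hypothesis on slices says that the class of all morphisms admits a calculus
of right fractions \cite[Chapter I]{GZ}. Hence every morphism of $\Pi_1\sB$ is
represented by a span, and two parallel morphisms $u,v$ of $\sB$ become equal
in $\Pi_1\sB$ only if $uf=vf$ for some $f$. As $\Pi_1\sB$ is equivalent to $e$,
the category $\sB$ is cofiltered, hence contractible.

Suppose that all slices of some component $\sA'$ of $\sA$ are cofiltered. By
the observation, the part of $I_\sA(X)$ lying over $\sA'$ is a $1$-type for
every $X$. The homotopy type of the part over $\sA'$ is a functor on
$\Ho(\Cat/\sA)$. So a $2$-sphere mapping constantly to $\sA'$ is not in the
essential image of $I_\sA$, and (b) fails.

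For (c) $\Rightarrow$ (a), it is enough to show that $\sA$ has enough cones, by
Proposition~\ref{prop:replace} and Lemma~\ref{lem:theta}. Let $b$ be an object
of $\sA$. Choose a zigzag from $b$ to an object $c$ as in (c), and view it as a
functor $\sJ\to\sA$, where $\sJ$ is a finite poset of the form
$\bullet\to\bullet\leftarrow\bullet\to\cdots$. The presheaf $\Theta(\sJ)$ of
Lemma~\ref{lem:theta} is aspherical, because $\sJ$ is contractible. Its values
are discrete opfibrations over $\sJ$, so their nerves have dimension at most
one. Hence the presheaf of groupoids $U=\Pi_1\Theta(\sJ)$ is aspherical too.
Both $U(b)$ and $U(c)$ are non-empty.

The category $\sB=I_\sA(U)$ is contractible. It is not cofiltered, since one of
its slices is equivalent to $\sA/c$. By Proposition~\ref{prop:cones}, an object
of $\sB$ lying over $b$ receives a morphism from an object $(a,u)$ at which
every acyclic group $G$ has a cone $(Z'\to\ast,z,\iota)$ in $\pgrpd\sB$. Given
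such a cone, define $Z$ in $\pgrpd\sA$ by
\[
  Z(x)=\gr{U(x)}Z',
\]
where $U(x)$ is seen as the fibre of $\sB$ over $x$. Restriction along $f$ is
given by $(w,y)\mapsto(f^*w,(f,\id)^*y)$. Then $I_\sA(Z)\cong I_\sB(Z')$, so
$Z$ is aspherical. The group $G$ acts on the object $(u,z)$ of $Z(a)$ by
$g\mapsto(\id,\iota(g))$. This action is killed by the projection $Z\to U$, and
it remains faithful after every restriction. We have thus obtained a cone on
$G$ at $a$, and $a$ maps to $b$.
\end{proof}

\begin{ex}
The category $\bullet\rightrightarrows\bullet$ satisfies condition (c). Hence
every category over it is naturally weakly equivalent to the Grothendieck
construction of a pair of parallel functors between groupoids.
\end{ex}

\end{document}
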